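\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\tn}{\widetilde{\mathcal{N}}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\lm}{\lambda}
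\newcommand{\ka}{\kappa}

\begin{document}

\title{The conformal Einstein-Dirac equation in conformal classes of negative Yamabe type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for the conformal Einstein-Dirac equation in every conformal class of negative Yamabe type on a closed spin $3$-manifold. There are infinitely many smooth solutions. Their volumes obey a Weyl law, the rescaled metrics converge to the Yamabe metric, and the spinors become equidistributed. In every dimension $m\geq3$, we show that each negative conformal class contains infinitely many smooth solutions of the corresponding equation for finitely many spinors with a common eigenvalue. We assume neither symmetry nor genericity, and harmonic spinors are allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

Conformally invariant variational problems on a closed Riemannian manifold $(M,g)$ of dimension $m\geq3$ usually fall into cases according to the sign of the Yamabe constant
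\[
Y(M,[g])=\inf_{\tilde g\in[g]}\ \vol(M,\tilde g)^{-\frac{m-2}m}\int_M\scal_{\tilde g}\,d\vol_{\tilde g}.
\]
For the Yamabe problem itself, the negative case is the easiest. Such a class contains exactly one metric of volume one and constant scalar curvature, called its \emph{Yamabe metric}; see \cite{LP}. This paper is about a problem in spin geometry whose negative case has remained open.

Let $M$ be connected and spin, and let $\lm\neq0$ be a real number. The coupling of a metric to a spinor field is described by the functional
\[
W(g,\psi)=\int_M\big[\scal_g+\inp{D_g\psi}{\psi}-\lm|\psi|^2\big]\,d\vol_g,
\]
where $D_g$ is the Dirac operator. Kim and Friedrich \cite{KF} studied its critical points and constructed examples from special geometric structures; see also \cite{Belgun}. If the metric varies only in a conformal class, one obtains the \emph{conformal Einstein-Dirac equation}
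\begin{equation}\label{ED}
\left\{
\begin{aligned}
&L_gu=\frac{\lm}{m-2}|\psi|^2u^{\frac{4-m}{m-2}},\\
&D_g\psi=\lm u^{\frac2{m-2}}\psi,
\end{aligned}
\right.\qquad u>0,
\end{equation}
where $L_g=-\frac{4(m-1)}{m-2}\Delta_g+\scal_g$. In terms of $\tilde g=u^{\frac4{m-2}}g$ and $\tilde\psi=u^{-\frac{m-1}{m-2}}\psi$, it reads
\begin{equation}\label{ED-geo}
\scal_{\tilde g}=\frac{\lm}{m-2}|\tilde\psi|^2,\qquad D_{\tilde g}\tilde\psi=\lm\tilde\psi.
\end{equation}
Pairing the first line of \eqref{ED} with a positive first eigenfunction of $L_g$ shows that a solution with $\psi\not\equiv0$ can exist only if $\lm\,Y(M,[g])>0$.

Sire and Xu \cite{SX} raised the existence problem for \eqref{ED} with either sign of $\lm$. They introduced a parabolic flow to attack it, and proved short time existence. The general results obtained so far concern $Y(M,[g])>0$. In dimension three, Maalaoui and Martino \cite{MM19} analyzed Palais-Smale sequences and found ground states under a strict inequality of Aubin type, and the ground state bubbles were classified in \cite{BM}. Existence in every positive class of dimension four was proved in \cite{MM26}. Perturbations of the equation on round spheres are treated in \cite{GMM,XXY}. To our knowledge, no existence theorem for general negative classes is known in any dimension.

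The negative case has two difficulties of its own. Put $E(u)=\int_MuL_gu\,d\vol_g$ and let $\lm(u)$ be a nonzero Dirac eigenvalue of $u^{4/(m-2)}g$. Up to scaling, solutions of \eqref{ED} are critical points of
\begin{equation}\label{F}
u\longmapsto E(u)\,|\lm(u)|^{m-2},
\end{equation}
and the flow of \cite{SX} decreases this quantity. When $E(u)<0$, decreasing \eqref{F} amounts to \emph{maximizing} an eigenvalue. Maximal eigenvalues tend to be multiple, and their Euler-Lagrange equations involve a sum of squares in place of $|\psi|^2$, as in \cite{NS,GP,HPP}. This is the first difficulty. The second appears for $m\geq4$. The right-hand side of the scalar equation is then nonpositive and does not vanish with $u$, so the maximum principle does not keep $u$ away from zero.

Our main result settles the negative case in dimension three.

\begin{Thm}\label{thm1}
Let $(M,[g])$ be a closed connected conformal $3$-manifold with any spin structure. Assume $Y=Y(M,[g])<0$, let $g$ be the Yamabe metric, and let $\lm<0$. Then there is a sequence $(g_k,\psi_k)$ of smooth solutions of \eqref{ED-geo}, with $g_k\in[g]$ and $\psi_k\not\equiv0$, such that as $k\to\infty$:
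\begin{itemize}
\item[$(1)$] $\displaystyle \vol(M,g_k)\sim\frac{3\pi^2k}{|\lm|^3}$ and $\displaystyle\int_M\scal_{g_k}d\vol_{g_k}\sim\frac{Y}{|\lm|}(3\pi^2k)^{1/3}$;
\item[$(2)$] $\vol(M,g_k)^{-2/3}g_k\to g$ in $H^1$ and in $L^q$ for every $q<\infty$;
\item[$(3)$] the measures $|\psi_k|^2d\vol_{g_k}$, normalized to have mass one, converge weakly to $d\vol_g$.
\end{itemize}
In particular, infinitely many of the metrics $g_k$ are pairwise non-isometric.
\end{Thm}

Suppose that $M^3$ carries no metric of positive scalar curvature, as is the case when $M$ has an aspherical summand \cite{GL}. Then every conformal class has $Y\leq0$. A scalar-flat metric on such a manifold is Ricci-flat \cite[Chapter 4]{Besse}, hence flat. The existence problem on these manifolds therefore has a complete answer.

\begin{Cor}
Let $M$ be a closed connected spin $3$-manifold with no metric of positive scalar curvature. Equation \eqref{ED} has a solution with $\psi\not\equiv0$ if and only if $\lm<0$ and $[g]$ contains no flat metric. In that case it has infinitely many geometrically distinct solutions. This applies to every conformal class on a closed oriented hyperbolic $3$-manifold.
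\end{Cor}

Our second theorem overcomes the positivity problem in all dimensions. It concerns the system obtained from $W$ when $\psi$ is replaced by several spinor fields with the same parameter $\lm$.

\begin{Thm}\label{thm2}
Let $(M,[g])$ be a closed connected conformal spin manifold of dimension $m\geq3$ with $Y(M,[g])<0$. Let $g$ be the Yamabe metric and let $\lm<0$. For every sufficiently large real number $t$ there are a smooth metric $g_t\in[g]$, an integer $N=N(t)\geq1$ and nonzero smooth spinors $\psi_1,\dots,\psi_N$ such that
\begin{equation}\label{ED-N}
\scal_{g_t}=\frac{\lm}{m-2}\sum_{i=1}^N|\psi_i|^2,\qquad D_{g_t}\psi_i=\lm\psi_i\quad(i=1,\dots,N).
\end{equation}
Moreover, $(\lm/t)^2g_t\to g$ in $C^{0,\alpha}$ for every $\alpha<1$ as $t\to\infty$.
\end{Thm}

We do not prove that one can take $N=1$ when $m\geq4$; that question remains open. Sums of squares of eigenspinors also appear, for a different functional in positive classes, in the critical point equations of \cite{Edd}.

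Let us describe the proofs. For Theorem \ref{thm1} we do not follow any eigenvalue branch. We regard solutions as critical points of $\int_M\inp{D_g\psi}{\psi}$ on the hypersurface where the lowest eigenvalue of $L_g+|\psi|^2$ vanishes. Finite-dimensional min-max gives approximate solutions with controlled Morse index. The Cwikel-Lieb-Rozenblum inequality shows that the coupling to $u$ removes only a negligible proportion of the negative directions of the linear Dirac problem. Weyl's law then converts the index bound into compactness and into the asymptotics (1)--(3). The use of Morse indices for compactness goes back to Lions's work on Hartree-type equations \cite{Lions}, and their combination with eigenvalue counting estimates to \cite{BL,Tanaka}. Conclusion (3) is analogous to the equidistribution of minimal hypersurfaces obtained from a Weyl law in \cite{MNS}.

For Theorem \ref{thm2} we minimize, between two obstacles, the total scalar curvature plus a multiple of the Dirac counting function. The latter is a spectral action with sharp cutoff, in the sense of \cite{CC}. Changing the conformal factor on a ball of radius $r$ costs, up to a logarithm, only a fraction $r^m$ of the eigenvalues. Minimizers are therefore almost harmonic down to the wavelength $1/t$, and this keeps them off the obstacles.

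Section 2 fixes notation. Section 3 studies the Dirac eigenvalue problem with a measurable weight. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5, and two auxiliary lemmas are proved in the Appendix.

\section{Basic notations}

By conformal invariance we take $g$ to be the Yamabe metric. Thus
\[
\vol(M,g)=1,\qquad \scal_g=-\ka,\qquad \ka=-Y(M,[g])>0.
\]
Integrals are taken with respect to $d\vol_g$, and $\|\cdot\|_q$ is the $L^q$-norm. Geodesic balls are denoted by $B_r$ or $B_r(x)$, and averages by $\fint$. We put
\[
p=\frac2{m-2},\qquad c_m=\frac{4(m-1)}{m-2},\qquad E(u)=\int_M\big(c_m|\nabla u|^2-\ka u^2\big).
\]

The real part of the Hermitian product of spinors is written $\inp\cdot\cdot$, and the same notation is used for real $L^2$-products. \emph{All dimensions, ranks and multiplicities are real.} Since $\lm<0$, it is convenient to work with
\[
\cd=-D_g .
\]
Let $0<\Lambda_1\leq\Lambda_2\leq\cdots$ be its positive eigenvalues, let $h=\dim\ker\cd$, and let $P_0$ be the orthogonal projection onto $\ker\cd$. The operator $\cd_0=\cd+P_0$ has a compact inverse on $L^2$.

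For a smooth function $f>0$, conformal covariance identifies the spectrum of $-D_{f^2g}$ with the eigenvalues $\nu$ of $\cd\psi=\nu f\psi$. We shall solve
\begin{equation}\label{reduced}
L_gu=-u^{p-1}\sum_{i=1}^N|\psi_i|^2,\qquad \cd\psi_i=\nu u^p\psi_i,\qquad u>0,\quad\nu>0 .
\end{equation}
Given a solution, the metric
\begin{equation}\label{rescale}
(\nu/\lm)^2u^{2p}g
\end{equation}
and the spinors $c\,u^{-\frac{m-1}{m-2}}\psi_i$, for a suitable constant $c>0$, satisfy \eqref{ED-N}. For $N=1$ this is \eqref{ED-geo}.

Besides standard elliptic theory, we use the following known facts.
\begin{itemize}
\item[(F1)] \emph{Weyl's law} (see \cite{Gilkey}). If $f>0$ is smooth, the number of eigenvalues $\nu\in(0,t)$ of $\cd\psi=\nu f\psi$ is asymptotic to $\omega t^m\int_Mf^m$. Here $\omega=2^{[m/2]}(2\pi)^{-m}|B^m|$ and $B^m$ is the Euclidean unit ball. For $m=3$ we have $\omega=1/(3\pi^2)$.
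\item[(F2)] If $\phi_j$ are orthonormal eigenspinors of $\cd_0$ with eigenvalues in $[-t,t]$ and $t\geq1$, then $\sum_j|\phi_j(x)|^2\leq Ct^m$ for all $x$. This follows from the diagonal bound for the heat kernel.
\item[(F3)] \emph{The Cwikel-Lieb-Rozenblum inequality} \cite{LS}. If $m=3$ and $V\geq0$, the operator $-\Delta_g+1-V$ has at most $C\int_MV^{3/2}$ negative eigenvalues, with $C=C(M,g)$.
\item[(F4)] The zero set of a nontrivial harmonic spinor has measure zero \cite{Bar}.
\end{itemize}

\section{A spinorial eigenvalue problem with measurable weight}

\subsection{Two counting functions}

Let $S\geq0$ be a bounded self-adjoint operator on $L^2$-spinors, for instance multiplication by a nonnegative bounded function. We set
\[
T_S=S^{1/2}\cd_0^{-1}S^{1/2},\qquad \tn(S)=\#\{\text{eigenvalues of $T_S$ greater than }1\}.
\]
The operator $T_S$ is compact, and $\tn$ is lower semicontinuous under norm convergence of $T_S$. If $S$ is invertible, we also set
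\[
\cn(S)=\#\{\text{eigenvalues of $S^{-1/2}\cd S^{-1/2}$ in }(0,1)\}.
\]
Thus $\cn(tf)$ counts the eigenvalues $\nu\in(0,t)$ of $\cd\psi=\nu f\psi$. The function $\cn$ is the geometric one, while $\tn$ also makes sense for weights that vanish.

\begin{Lem}\label{lem:count}
\begin{itemize}
\item[$(1)$] If $0\leq S\leq S'+F$, where $S',F\geq0$ and $F$ has finite rank, then $\tn(S)\leq\tn(S')+\rank F$.
\item[$(2)$] If $S$ is invertible, then $|\cn(S)-\tn(S)|\leq h$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Define $X:L^2\to L^2\oplus\ran F$ by $X\va=(S'^{1/2}\va,F^{1/2}\va)$. Since $\|S^{1/2}\va\|\leq\|X\va\|$, there is a contraction $U$ with $S^{1/2}=UX$. Hence $T_S=U(X\cd_0^{-1}X^*)U^*$. By the min-max principle, $X\cd_0^{-1}X^*$ has at least $\tn(S)$ eigenvalues greater than $1$. Its compression to the first summand, which has codimension $\rank F$, is $T_{S'}$.

(2) The number $\tn(S)$ counts the eigenvalues in $(0,1)$ of $T_S^{-1}=S^{-1/2}\cd_0S^{-1/2}$. This operator differs from $S^{-1/2}\cd S^{-1/2}$ by an operator of rank $h$.
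\end{proof}

We need Weyl's law along sequences of rough weights. The proof is the usual stability argument for spectral asymptotics, in the manner of Birman and Solomyak.

\begin{Prop}\label{prop:weyl}
Let $0\leq f_j\leq b$ be measurable, with $f_j\to f$ in $L^1$, and let $t_j\to\infty$. Then
\[
t_j^{-m}\,\tn(t_jf_j)\longrightarrow\omega\int_Mf^m .
\]
\end{Prop}

\begin{proof}
Let $\theta>0$ be small and $t\geq1/\theta$. Let $a,a'$ be functions with values in $[0,\sqrt b+1]$ and $\|a-a'\|_2\leq\theta^{m+2}$. With $Z=t(a-a')\cd_0^{-1}$ we have
\[
T_{ta^2}-T_{ta'^2}=Za+a'Z^*.
\]
Let $\Pi_1,\Pi_2,\Pi_3$ be the spectral projections of $|\cd_0|$ for $[0,\theta t]$, $(\theta t,t/\theta]$ and $(t/\theta,\infty)$. Then $\|Z\Pi_3\|\leq C\theta$. By (F2), $\rank Z\Pi_1\leq C\theta^mt^m$, and the Hilbert-Schmidt norm of $Z\Pi_2$ satisfies
\[
\|Z\Pi_2\|_{HS}^2\leq C\theta^{-2}(t/\theta)^m\|a-a'\|_2^2\leq C\theta^{m+2}t^m.
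\]
So $Z\Pi_2$ has at most $C\theta^mt^m$ singular values greater than $\theta$. Consequently $T_{ta^2}-T_{ta'^2}$ is the sum of an operator of norm at most $C\theta$ and an operator of rank at most $C\theta^mt^m$. The min-max principle gives
\begin{equation}\label{stab}
\tn(ta^2)\leq\tn\big((1-C\theta)^{-1}ta'^2\big)+C\theta^mt^m .
\end{equation}

Choose a smooth $a_*$ with $0<a_*\leq\sqrt b+1$ and $\|a_*-\sqrt f\|_2<\theta^{m+2}$. For large $j$, \eqref{stab} applies to $\sqrt{f_j}$ and $a_*$ in either order. By (F1) and Lemma \ref{lem:count}(2), $\tn(ta_*^2)\sim\omega t^m\int_Ma_*^{2m}$. Now let $j\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Perturbation of the weight}

In this subsection $0<a<b$ are fixed, and a \emph{weight} is a measurable function with values in $[a,b]$. Constants depend on $a$, $b$ and $(M,g)$.

\begin{Lem}\label{lem:variation}
Let $t>0$.
\begin{itemize}
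\item[$(1)$] If weights $f_j$ converge to $f$ in $L^1$, then $\cn(tf)\leq\liminf_j\cn(tf_j)$.
\item[$(2)$] Let $f_s=f+s\dot f+o(s)$ in $L^\infty$ be a family of weights. Suppose that $\int_M\dot f|\psi|^2<0$ for every nonzero $\psi\in\ker(\cd-tf)$. Then $\cn(tf_s)\leq\cn(tf)$ for all small $s>0$.
\end{itemize}
\end{Lem}

\begin{proof}
The operators $(\cd-if_j)^{-1}:L^2\to H^1$ are uniformly bounded, and multiplication by $f_j-f$ maps $H^1$ to $L^2$ with norm at most $C\|f_j-f\|_m\to0$. Hence the resolvents
\[
\big(f_j^{-1/2}\cd f_j^{-1/2}-i\big)^{-1}=f_j^{1/2}(\cd-if_j)^{-1}f_j^{1/2}
\]
converge in norm. The eigenvalues therefore converge with their multiplicities, which proves (1).

Suppose that (2) fails along a sequence $s_j\to0$. The kernel has dimension $h$ for every weight, so no nonzero eigenvalue tends to $0$. Hence there are $t_j<t$ with $t_j\to t$ and $L^2$-normalized solutions of $\cd\psi_j=t_jf_{s_j}\psi_j$. A subsequence converges in $L^2$ to some nonzero $\psi\in\ker(\cd-tf)$. Pairing the equation with $\psi$ gives
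\[
(t-t_j)\int_Mf\inp{\psi_j}{\psi}=t_js_j\Big(\int_M\dot f|\psi|^2+o(1)\Big).
\]
For large $j$ the left side is positive and the right side is negative, a contradiction.
\end{proof}

The next estimate is the key to Theorem \ref{thm2}. After a tiny rescaling, a local change of the weight affects the counting function by little more than the number of modes that fit in the ball.

\begin{Prop}\label{prop:local}
There are $r_0,C>0$ with the following property. Let $t^{-1}\leq r\leq r_0$ and $0<\tau\leq\frac12$, and let $f,f'$ be weights that agree outside a ball $B_r$. Then
\[
\cn\big((1-\tau)tf'\big)\leq\cn(tf)+C(rt)^m|\log\tau|^{m+2}.
\]
\end{Prop}

\begin{proof}
The operator $A=f^{-1}\cd$ is self-adjoint for the norm $\|\va\|_f^2=\int_Mf|\va|^2$. Put $K=1+2b/a$. Let $\Pi$ be the spectral projection of $A$ for $[-Kt,Kt]$, and let $\cv=\ran\Pi$. Apply Lemma \ref{lem:width} of the Appendix with a suitable $\ell\leq C|\log\tau|$. We obtain a subspace $\cv'\subset\cv$ of codimension $d\leq C(rt)^m|\log\tau|^{m+2}$ such that
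\[
2b\int_{B_r}|\va|^2\leq\tau\|\va\|_f^2\qquad\text{for }\va\in\cv'.
\]
Write an arbitrary spinor as an $f$-orthogonal sum $\va=\va_1+\va_2+\va_3$, with $\va_1\in\cv'$, $\va_2\in\cv\ominus\cv'$ and $\va_3\perp\cv$. Then
\[
\int_Mf'|\va|^2\leq\|\va\|_f^2+b\int_{B_r}|\va|^2\leq\|\va\|_f^2+\tau\|\va_1\|_f^2+\frac{2b}a\big(\|\va_2\|_f^2+\|\va_3\|_f^2\big).
\]
Thus $f'\leq S+F$, where $F\geq0$ has rank $d$ and
\[
S=f\big((1+\tau)\Pi+K(I-\Pi)\big).
\]
The eigenvalue problem $\cd\psi=\nu(1-\tau)tS\psi$ is diagonal in an eigenbasis of $A$. An eigenvalue $\Lambda$ of $A$ gives $\nu=\Lambda/((1-\tau^2)t)$ if $|\Lambda|\leq Kt$, and gives $|\nu|>1$ otherwise. Hence $\cn((1-\tau)tS)\leq\cn(tf)$. Lemma \ref{lem:count} now yields
\[
\cn((1-\tau)tf')\leq\cn(tf)+d+2h.
\]
Since $rt\geq1$, the term $2h$ is absorbed by the constant.
\end{proof}

\section{The Einstein-Dirac equation in dimension three}

\subsection{Set up of the problem}

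In this section $m=3$, so that $p=2$ and $c_m=8$. We regularize \eqref{reduced} by adding $\vr$ to the weight $u^2$. We also keep track of two inequalities, which record the min-max level and the Morse index.

\begin{Def}\label{def:sol}
Let $k\in\N$ and $\vr\in[0,1]$. A \emph{$(k,\vr)$-solution} consists of a smooth function $u>0$ with $\|u\|_2=1$, a smooth spinor $\psi$ and a number $\nu>0$ such that, with $f=u^2+\vr$,
\begin{gather}
-8\Delta_gu+|\psi|^2u=\big(\ka-\vr\|\psi\|_2^2\big)u,\label{a1}\\
\cd\psi=\nu f\psi,\label{a2}\\
\nu\big(\ka-8\|\nabla u\|_2^2\big)\geq\frac{\ka\Lambda_k}{1+\vr},\label{level}\\
\tn\big((1-\tau)\nu f\big)\leq k+C_0\big(1+\tau^{-3/2}\|\psi\|_3^3\big)\qquad\text{for all }\tau\in(0,1).\label{index}
\end{gather}
Here $C_0$ is a constant depending only on the Riemannian spin manifold $(M,g)$. It is fixed in the proof of Proposition \ref{prop:eps}.
\end{Def}

A $(k,0)$-solution solves \eqref{reduced} with $N=1$. Equation \eqref{a1} alone, for a positive $u$ with $\|u\|_2=1$, implies
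\begin{equation}\label{apriori}
\int_Mf|\psi|^2=\ka-8\|\nabla u\|_2^2,\qquad \|u\|_{H^1}+\|u\|_\infty\leq C(M,g).
\end{equation}
The identity follows by testing with $u$, and it bounds the $H^1$-norm. The uniform bound follows from $-8\Delta_gu\leq\ka u$ by Moser iteration.

\subsection{Solutions of the regularized problem}

\begin{Prop}\label{prop:eps}
For every $k\in\N$ and $\vr\in(0,1]$ there exists a $(k,\vr)$-solution.
\end{Prop}

\begin{proof}
\emph{Step 1: a finite-dimensional problem.} For $l\geq\max\{1,\Lambda_k\}$, let $V_l$ be the span of the eigenspinors of $\cd$ with eigenvalues in $[-l,l]$. Let $P_l$ be the orthogonal projection onto $V_l$, and let $d_l$ be the number of eigenvalues in $[-l,0]$.

For $\psi\in V_l$, denote by $\mu(\psi)$ the lowest eigenvalue of $L_g+|\psi|^2$, and by $u=u_\psi>0$ its eigenfunction with $\|u\|_2=1$. This eigenvalue is simple, so $\mu$ is a smooth even function on $V_l$. Define
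\[
G(\psi)=\mu(\psi)+\vr\|\psi\|_2^2,\qquad\Sigma=\{\psi\in V_l:G(\psi)=0\},\qquad Q(\psi)=\int_M\inp{\cd\psi}{\psi}.
\]
Let $H=L_g+|\psi|^2-\mu(\psi)$. Let $R$ be the inverse of $H$ on $u^\perp$, extended by $Ru=0$. Second order perturbation theory \cite{Kato} gives, with $f=u^2+\vr$ and $w=u\inp\psi\va$,
\begin{equation}\label{expansion}
G(\psi+s\va)=G(\psi)+2s\int_Mf\inp\psi\va+s^2\Big(\int_Mf|\va|^2-4\inp{Rw}{w}\Big)+O(s^3).
\end{equation}
Along each ray from the origin, $G$ increases from $-\ka$ to $+\infty$ with positive derivative. So $\Sigma$ is a smooth hypersurface, and radial projection identifies $\Sigma/\{\pm1\}$ with the real projective space $\mathbb P(V_l)$. We have $-\ka\leq\mu(\psi)\leq-\ka+\|\psi\|_2^2$, where the upper bound comes from the test function $1$. Therefore
\begin{equation}\label{mass}
\frac\ka{1+\vr}\leq\|\psi\|_2^2\leq\frac\ka\vr\qquad\text{on }\Sigma.
\end{equation}

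Apply Lemma \ref{lem:minmax} of the Appendix to $Q$ on $\Sigma/\{\pm1\}$, with $i=d_l+k-1$. Take $V'$ to be the span of the lowest $d_l+k$ eigenspinors in $V_l$, and $V''$ to be the orthogonal complement of the lowest $d_l+k-1$. By \eqref{mass}, we get a critical point $\psi$ of $Q|_\Sigma$ with Morse index at most $d_l+k-1$ and
\begin{equation}\label{Qlevel}
\frac{\ka\Lambda_k}{1+\vr}\leq Q(\psi)\leq\frac{\ka\Lambda_k}\vr .
\end{equation}
The pair $(u_\psi,\psi)$ satisfies \eqref{a1} because $G(\psi)=0$. By \eqref{expansion}, there is a Lagrange multiplier $\nu$ with
\begin{equation}\label{galerkin}
\cd\psi=\nu P_l(f\psi).
\end{equation}
Hence $Q(\psi)=\nu\int_Mf|\psi|^2$, and \eqref{level} follows from \eqref{apriori} and \eqref{Qlevel}. Moreover $\vr\ka/(1+\vr)\leq\int_Mf|\psi|^2\leq\ka$. So $\nu$ lies in a compact subset of $(0,\infty)$ that does not depend on $l$.

\medskip
\emph{Step 2: use of the Morse index.} By \eqref{expansion}, one half of the Hessian of $Q|_\Sigma$ at $\psi$ is the restriction to the hyperplane $T_\psi\Sigma$ of
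\begin{equation}\label{hess}
\va\longmapsto Q(\va)-\nu\int_Mf|\va|^2+4\nu\inp{Rw}{w}.
\end{equation}
The last term is nonnegative. We show that it is small on a subspace of controlled codimension.

Fix $\tau\in(0,1)$ and put $\rho=|\psi|^2$. Write $w=\rho^{1/2}z$, where $z=u\inp{\psi/|\psi|}{\va}$ on $\{\psi\neq0\}$ and $z=0$ elsewhere. Then $z$ depends linearly on $\va$, and $\|z\|_2^2\leq\int_Mf|\va|^2$.

Let $J$ be the number of eigenvalues greater than $\tau/4$ of the compact operator $\rho^{1/2}R\rho^{1/2}$, or equivalently of $R^{1/2}\rho R^{1/2}$. Applying $R^{1/2}$ to the corresponding eigenfunctions of the latter, we get a $J$-dimensional space of functions $v$ on which, for $v\neq0$,
\[
\int_M\rho v^2>\frac\tau4\inp{Hv}{v}\geq\frac\tau4\int_M\big(8|\nabla v|^2-\ka v^2\big).
\]
The last inequality uses $\mu(\psi)\leq0$. So $-8\Delta_g-\ka-4\rho/\tau$ has at least $J$ negative eigenvalues, and (F3) gives
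\begin{equation}\label{J}
J\leq C\big(1+\tau^{-3/2}\|\psi\|_3^3\big),\qquad C=C(M,g).
\end{equation}
Requiring $z$ to be orthogonal to the top $J$ eigenfunctions of $\rho^{1/2}R\rho^{1/2}$ imposes at most $J$ linear conditions on $\va$. Under these conditions,
\[
4\inp{Rw}{w}\leq\tau\|z\|_2^2\leq\tau\int_Mf|\va|^2 .
\]
Put $t=(1-\tau)\nu$. On a subspace of $V_l$ of codimension at most $J+1$, the form \eqref{hess} is half the Hessian and is bounded above by $Q(\va)-t\int_Mf|\va|^2$. Hence the latter form has at most $d_l+k+J$ negative directions on $V_l$. The same bound holds when $\cd$ is replaced by $\cd_0\geq\cd$.

Now consider the quadratic form
\[
(\va,\chi)\longmapsto\inp{\cd_0\va}{\va}+2\inp{(tf)^{1/2}\va}{\chi}+\|\chi\|_2^2\qquad\text{on }V_l\oplus L^2 .
\]
Completing the square in $\chi$ shows that its index is at most $d_l+k+J$. Completing the square in $\va$ shows that its index equals $d_l-h$ plus the number of eigenvalues greater than $1$ of
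\[
T_l=(tf)^{1/2}P_l\cd_0^{-1}(tf)^{1/2}.
\]
Thus $T_l$ has at most $k+J+h$ such eigenvalues. By \eqref{J}, this number is bounded by the right side of \eqref{index} for a suitable $C_0$.

\medskip
\emph{Step 3: the limit $l\to\infty$.} Write $(u_l,\psi_l,\nu_l)$ for the triple just constructed. By \eqref{apriori}, \eqref{mass} and \eqref{galerkin}, $\psi_l$ is bounded in $H^1\subset L^6$. By \eqref{a1}, $u_l$ is then bounded in $W^{2,3}$. Along a subsequence, $\nu_l\to\nu>0$, $\psi_l\to\psi$ in $L^4$, and $u_l\to u$ uniformly and in $H^1$.

The limit satisfies \eqref{a1}--\eqref{level}. It is smooth by bootstrapping, and $u>0$ by the strong maximum principle applied to \eqref{a1}. For each $\tau$, the operators $T_l$ converge in norm to $T_{(1-\tau)\nu f}$. Lower semicontinuity gives \eqref{index}.
\end{proof}

\subsection{Compactness and asymptotics}

As $\vr\to0$, the bound \eqref{apriori} controls $\psi$ only where $u$ is not small. The next lemma supplies the missing control.

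\begin{Lem}\label{lem:compact}
Let $(u_j,\psi_j,\nu_j)$ be $(k_j,\vr_j)$-solutions, where $\vr_j\geq0$ and $\vr_j\to0$.
\begin{itemize}
\item[$(1)$] If $\nu_j$ is bounded, then $\psi_j$ is bounded in $H^1$.
\item[$(2)$] If $\nu_j\to\infty$, then $\liminf_j k_j/\nu_j^3\geq\omega$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $f_j=u_j^2+\vr_j$ and $s_j=\|\psi_j\|_2$. By \eqref{apriori}, $\|f_j^{1/2}\psi_j\|_2^2\leq\ka$ and $f_j\leq C$. So \eqref{a2} gives
\begin{equation}\label{H1}
\|\psi_j\|_{H^1}\leq C(\nu_j+s_j).
\end{equation}

We claim that \emph{there is no subsequence along which $s_j\to\infty$ and $\nu_j/s_j$ is bounded.} Suppose there is one. Passing to a further subsequence, $\phi_j=\psi_j/s_j$ converges weakly in $H^1$ and strongly in $L^2$ to some $\phi$ with $\|\phi\|_2=1$. Also $u_j\to u$ in $L^2$, with $\|u\|_2=1$. Since $\|u_j\phi_j\|_2^2\leq\ka/s_j^2\to0$, we have $u\phi=0$ almost everywhere.

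On $\{u>0\}$ the $H^1$-spinor $\phi$ vanishes, so $\cd\phi=0$ almost everywhere on this set. On $\Omega=\{u=0\}$ we have
\[
\int_\Omega|\cd\phi_j|\leq\frac{\nu_j}{s_j}\,\|f_j^{1/2}\|_{L^2(\Omega)}\,\|f_j^{1/2}\psi_j\|_2\longrightarrow0,
\]
so $\cd\phi=0$ almost everywhere on $\Omega$ too. Thus $\phi$ is a nontrivial harmonic spinor that vanishes on the set $\{u>0\}$, which has positive measure. This contradicts (F4) and proves the claim.

Assertion (1) follows from the claim and \eqref{H1}. If $\nu_j\to\infty$, the claim gives $s_j=o(\nu_j)$. Therefore
\[
\|\psi_j\|_3\leq C\|\psi_j\|_2^{1/2}\|\psi_j\|_{H^1}^{1/2}=o(\nu_j).
\]
Choose a subsequence that realizes the lower limit in (2) and along which $u_j\to u$ in $L^2$. Divide \eqref{index} by $\nu_j^3$ and apply Proposition \ref{prop:weyl}. For each fixed $\tau$ we obtain
\[
\omega(1-\tau)^3\int_Mu^6\leq\liminf_j\frac{k_j}{\nu_j^3}.
\]
Since $\|u\|_2=1=\vol(M,g)$, we have $\int_Mu^6\geq1$. Letting $\tau\to0$ proves (2).
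\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $k$. By Proposition \ref{prop:eps} there are $(k,\vr_j)$-solutions with $\vr_j\to0$. Their eigenvalues are bounded below by $\Lambda_k/2$ because of \eqref{level}, and bounded above because of Lemma \ref{lem:compact}(2). By Lemma \ref{lem:compact}(1), the spinors are bounded in $H^1$. We can therefore pass to the limit exactly as in Step 3 above. The result is a $(k,0)$-solution $(u_k,\psi_k,\nu_k)$. Its spinor is nonzero by \eqref{level} and \eqref{apriori}.

Now let $k\to\infty$. By \eqref{level}, $\nu_k\geq\Lambda_k\to\infty$. Lemma \ref{lem:compact}(2) and (F1) give
\[
\liminf_k\frac k{\nu_k^3}\geq\omega=\lim_k\frac k{\Lambda_k^3}.
\]
Hence $\nu_k\sim\Lambda_k\sim(3\pi^2k)^{1/3}$. Inserting this in \eqref{level} yields
\[
8\|\nabla u_k\|_2^2\leq\ka\Big(1-\frac{\Lambda_k}{\nu_k}\Big)\longrightarrow0 .
\]
As $u_k>0$ and $\|u_k\|_2=1$, it follows that $u_k\to1$ in $H^1$. The functions $u_k$ are also uniformly bounded.

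Let $g_k=(\nu_k/\lm)^2u_k^4g$, as in \eqref{rescale}. Together with the rescaled spinor, it solves \eqref{ED-geo}. We have
\[
\vol(M,g_k)=\frac{\nu_k^3}{|\lm|^3}\int_Mu_k^6,\qquad\int_M\scal_{g_k}d\vol_{g_k}=\frac{\nu_k}{|\lm|}E(u_k),
\]
and $E(u_k)\to-\ka=Y$. This proves (1) and (2). The measure in (3) is a constant multiple of $u_k^2|\psi_k|^2d\vol_g$. For a smooth function $\chi$, testing \eqref{a1} with $\chi u_k$ gives
\[
\int_M\chi u_k^2|\psi_k|^2=\ka\int_M\chi u_k^2-8\int_M\nabla u_k\cdot\nabla(\chi u_k)\longrightarrow\ka\int_M\chi ,
\]
which proves (3).
\end{proof}

\begin{Rem}
Dimension three enters in two places. The scalar equation is linear in $u$, which gives both the smooth constraint $\Sigma$ and the positivity of $u$. In addition, the exponent in (F3) makes the error in \eqref{index} of order $o(\nu^3)$, smaller than the Weyl term. The sign in $\cd=-D_g$ is never used. So in both theorems the Dirac eigenvalue $\lm$ may be replaced by $-\lm$, with the curvature equation unchanged.
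\end{Rem}

\section{The equation for several spinors in every dimension}

\subsection{Set up of the problem}

Let $m\geq3$ and $q=mp=\frac{2m}{m-2}$. For $t\geq1$ consider
\[
\cg_t(u)=E(u)+\frac{2\ka}{q\,\omega}\,t^{-m}\,\cn(tu^p).
\]
By Proposition \ref{prop:weyl} and Lemma \ref{lem:count}(2), its limit as $t\to\infty$ is
\[
\cg_\infty(u)=\int_M\Big(c_m|\nabla u|^2-\ka u^2+\frac{2\ka}qu^q\Big).
\]
Since $q>2$, the constant $1$ is the unique minimizer of $\cg_\infty$ among positive functions.

We minimize $\cg_t$ between two obstacles. The obstacles are allowed to move, so that the rescaling required by Proposition \ref{prop:local} is admissible. Precisely, we minimize
\begin{equation}\label{min}
\cg_t(u)+(\gamma-1)^2\quad\text{over}\quad\ck=\big\{(u,\gamma)\in H^1(M)\times[\tfrac12,2]:\ \tfrac\gamma2\leq u\leq2\gamma\big\}.
\end{equation}
On the convex set $\ck$ we have $\frac14\leq u\leq4$, so Section 3.2 applies to the weights $u^p$ with fixed $a$ and $b$.

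\begin{Lem}\label{lem:minimizer}
Problem \eqref{min} has a minimizer $(u_t,\gamma_t)$. As $t\to\infty$, the functions $u_t$ are bounded in $H^1$, $u_t\to1$ in $L^2$, and $\gamma_t\to1$. For large $t$ there are finitely many spinors $\psi_i\in\ker(\cd-tu_t^p)$, possibly none, such that $\rho_t=\sum_i|\psi_i|^2$ satisfies
\begin{equation}\label{VI}
\int_M\big(c_m\nabla u_t\cdot\nabla v-\ka u_tv+\rho_tu_t^{p-1}v\big)\geq0
\end{equation}
for all $v\in H^1(M)$ with $\gamma_t/2\leq u_t+v\leq2\gamma_t$.
\end{Lem}

\begin{proof}
Minimizing sequences are bounded in $H^1$, and the functional is weakly lower semicontinuous on $\ck$ by Lemma \ref{lem:variation}(1). So a minimizer exists. Comparison with $(1,1)$ bounds $u_t$ in $H^1$. By Proposition \ref{prop:weyl}, every weak limit point $(u,\gamma)$ as $t\to\infty$ satisfies $\cg_\infty(u)+(\gamma-1)^2\leq\cg_\infty(1)$. It therefore equals $(1,1)$.

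Fix a large $t$ and drop the subscript. Put $Z=\ker(\cd-tu^p)$. Let $\mathcal C$ be the convex cone of pairs $(v,\beta)$ such that $(u+sv,\gamma+s\beta)\in\ck$ for small $s>0$. To such a pair we associate a number and a quadratic form on $Z$:
\[
e(v,\beta)=\int_M(c_m\nabla u\cdot\nabla v-\ka uv)+(\gamma-1)\beta,\qquad b_v(\psi)=\int_Mu^{p-1}v|\psi|^2 .
\]
If $b_v$ is negative definite, then $\cn$ does not increase in the direction $v$, by Lemma \ref{lem:variation}(2). Minimality then forces $e(v,\beta)\geq0$. If $Z=\{0\}$, this applies to every pair, and \eqref{VI} holds with $\rho=0$.

Otherwise, the convex cone $\{(e(v,\beta),b_v):(v,\beta)\in\mathcal C\}$ is disjoint from the open convex cone $\{(x,b):x<0,\ b\text{ negative definite}\}$. By separation, there are $\alpha\geq0$ and a positive semidefinite endomorphism $\Gamma$ of $Z$, not both zero, such that
\[
\alpha\,e(v,\beta)+\tr(\Gamma b_v)\geq0\qquad\text{on }\mathcal C.
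\]
The pair $(-u,-\gamma)$ lies in $\mathcal C$ because $\gamma>\frac12$, and $b_{-u}$ is negative definite. Hence $\alpha>0$, and we normalize $\alpha=1$. Diagonalizing $\Gamma$ gives $\tr(\Gamma b_v)=\int_Mu^{p-1}v\sum_i|\psi_i|^2$ for suitable $\psi_i\in Z$. Now take $\beta=0$.
\end{proof}

\subsection{The obstacles are not touched}

\begin{Prop}\label{prop:holder}
For every $\delta\in(0,1)$, the functions $u_t$ are bounded in $C^{0,1-\delta/2}(M)$ as $t\to\infty$.
\end{Prop}

\begin{proof}
We write $u,\gamma,\rho$ for $u_t,\gamma_t,\rho_t$ and take $t$ large. Constants may depend on $\delta$ but not on $t$. For a ball $B=B_r(x)$ with $r\leq r_0$, where $r_0$ is small and fixed, let $u^B$ be the function that is harmonic in $B$ and equals $u$ outside $B$. By the maximum principle, $\gamma/2\leq u^B\leq2\gamma$. We shall prove
\begin{equation}\label{almost}
\int_{B_r}|\nabla(u-u^B)|^2\leq Cr^{m-\delta}
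\end{equation}
for all such balls.

First we recall the standard consequence of \eqref{almost}; see \cite[Chapter III]{Giaquinta}. Put $\Phi(r)=\int_{B_r(x)}|\nabla u|^2$. The interior gradient estimate for $u^B$ gives
\[
\Phi(\vartheta r)\leq C_1\vartheta^m\Phi(r)+Cr^{m-\delta}\qquad\text{for }0<\vartheta\leq\tfrac12.
\]
Fix $\vartheta$ with $C_1\vartheta^\delta\leq\frac12$ and iterate from $r_0$, where $\Phi$ is bounded. We find that if \eqref{almost} holds for $r_1\leq r\leq r_0$, then
\begin{equation}\label{morrey}
\int_{B_r(x)}|\nabla u|^2\leq Cr^{m-\delta}\qquad\text{for }r_1\leq r\leq r_0,
\end{equation}
with $C$ independent of $r_1$.

\medskip
\emph{Step 1: radii $r\geq1/t$.} Put $\tau=r^m$ and $\theta=(1-\tau)^{1/p}$. Since $r_0$ is small and $\gamma$ is close to $1$, the pair $(\theta u^B,\theta\gamma)$ belongs to $\ck$. By Proposition \ref{prop:local},
\[
t^{-m}\cn\big(t(\theta u^B)^p\big)\leq t^{-m}\cn(tu^p)+Cr^m|\log r|^{m+2}.
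\]
Because $u$ and $u^B$ are bounded, we also have
\[
E(\theta u^B)\leq E(u^B)+Cr^m\leq E(u)-c_m\int_B|\nabla(u-u^B)|^2+Cr^m .
\]
The term $(\gamma-1)^2$ changes by $O(r^m)$. Minimality of $(u,\gamma)$ now gives \eqref{almost}, and hence \eqref{morrey}, for $1/t\leq r\leq r_0$.

\medskip
\emph{Step 2: a pointwise bound for $\rho$.} By \eqref{morrey} and the Poincar\'e inequality, the mean oscillation of $u$ on $B_r$ is at most $Cr^{1-\delta/2}$ for $1/t\leq r\leq r_0$. Summing over dyadic radii, we get for each fixed $R\leq r_0$ and $t\geq1/R$
\[
\zeta_t:=\sup_x\fint_{B_{1/t}(x)}|u-1|\leq CR^{1-\delta/2}+CR^{-m}\|u-1\|_1 .
\]
Hence $\zeta_t\to0$ as $t\to\infty$.

Let $0\leq\eta\leq1$ be a cutoff function equal to $1$ on $B_{1/t}(x)$ and supported in $B_{2/t}(x)$, with $|\nabla\eta|\leq Ct$. Take $v=-\eta(u-\gamma/2)$ in \eqref{VI} and discard the term $-c_m\int\eta|\nabla u|^2$. With \eqref{morrey} we obtain
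\begin{equation}\label{localmass}
\fint_{B_{1/t}(x)}\rho\Big(u-\frac\gamma2\Big)\leq C+Ct\fint_{B_{2/t}(x)}|\nabla u|\leq Ct^{1+\delta/2}.
\end{equation}

Each $\psi_i$ satisfies $\cd\psi_i=tu^p\psi_i$ with $u^p\leq C$. Interior $L^s$-estimates, on the ball $B_{1/t}(x)$ rescaled to unit size, show that $\psi_i$ is continuous and that $|\psi_i(x)|^2\leq C\fint_{B_{1/t}(x)}|\psi_i|^2$. Summing over $i$ at a maximum point $x$ of $\rho$ gives
\[
\|\rho\|_\infty\leq C\fint_{B_{1/t}(x)}\rho,
\]
with $C$ independent of the number of spinors. For large $t$ we have $u-\gamma/2\geq\frac18$ on $\{u\geq\frac34\}$. The set $\{u<\frac34\}$ fills at most a fraction $4\zeta_t$ of the ball. So \eqref{localmass} yields
\[
\|\rho\|_\infty\leq Ct^{1+\delta/2}+C\zeta_t\|\rho\|_\infty .
\]
For large $t$ the last term is absorbed, and $\|\rho\|_\infty\leq Ct^{1+\delta/2}$.

\medskip
\emph{Step 3: radii $r\leq1/t$.} Take $v=u^B-u$ in \eqref{VI}. Since $\int\nabla u\cdot\nabla v=-\|\nabla v\|_2^2$, Step 2 and the Poincar\'e inequality give
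\[
c_m\|\nabla v\|_2^2\leq C(1+\|\rho\|_\infty)\int_B|v|\leq Ct^{1+\delta/2}\,r^{1+m/2}\,\|\nabla v\|_2 .
\]
Thus $\|\nabla v\|_2^2\leq Ct^{2+\delta}r^{m+2}\leq Cr^{m-\delta}$. So \eqref{almost} and \eqref{morrey} hold for all $r\leq r_0$, and Morrey's Dirichlet growth theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:minimizer} and Proposition \ref{prop:holder}, $u_t\to1$ in $C^{0,\alpha}$ for every $\alpha<1$, and $\gamma_t\to1$. For large $t$, the function $u_t$ therefore stays a positive distance from both obstacles. Inequality \eqref{VI} then holds for all small smooth $v$ of either sign, so
\[
L_gu_t=-u_t^{p-1}\sum_i|\psi_i|^2,\qquad\cd\psi_i=tu_t^p\psi_i .
\]
Since $u_t$ is H\"older continuous and positive, Schauder estimates show that $u_t$ and the $\psi_i$ are smooth. The spinors are not all zero, because $\int_ML_gu_t=-\ka\int_Mu_t<0$; we discard those that vanish. This is \eqref{reduced} with $\nu=t$. By \eqref{rescale}, the metric $g_t=(t/\lm)^2u_t^{2p}g$ has the required properties.
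\end{proof}

\appendix
\section{Appendix}

\subsection{Min-max on a projective space}

The following lemma is classical, and we include the short proof. By Morse index we mean the number of negative eigenvalues of the Hessian.

\begin{Lem}\label{lem:minmax}
Let $V$ be a finite-dimensional real vector space and let $F$ be a smooth function on $\mathbb P(V)$. Let $V',V''\subset V$ be subspaces with $\dim V'=i+1$ and $\operatorname{codim}V''=i$. Then $F$ has a critical point of Morse index at most $i$ whose value lies between $\min_{\mathbb P(V'')}F$ and $\max_{\mathbb P(V')}F$.
\end{Lem}

\begin{proof}
Suppose first that $F$ is a Morse function. Let $c$ be the infimum of the regular values $a$ for which
\[
H_i(\{F\leq a\};\mathbb Z_2)\longrightarrow H_i(\mathbb P(V);\mathbb Z_2)=\mathbb Z_2
\]
is onto. Since $\mathbb P(V')$ represents the generator, $c\leq\max_{\mathbb P(V')}F$. The complement of $\mathbb P(V'')$ retracts onto a projective space of dimension $i-1$, so $c\geq\min_{\mathbb P(V'')}F$. Attaching cells of dimension other than $i$ cannot enlarge the image of the map above. Hence there is a critical point of index $i$ at level $c$.

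In general, approximate $F$ in $C^2$ by Morse functions. A subsequence of the resulting critical points converges, and the Morse index is lower semicontinuous.
\end{proof}

\subsection{Eigenspinors on a small ball}

The next lemma requires no regularity of the weight. The method, an iteration of the Caccioppoli inequality on nested balls, is borrowed from the approximation theory of elliptic equations with bounded coefficients \cite{BH}.

\begin{Lem}\label{lem:width}
Let $0<a<b$ and $K\geq1$. There are $r_0,C>0$ with the following property. Let $f$ be measurable with $a\leq f\leq b$, let $t^{-1}\leq r\leq r_0$, and let $\ell\geq1$ be an integer. Let $\cv$ be the span of the eigenspinors of $A=f^{-1}\cd$ with eigenvalues in $[-Kt,Kt]$. Then for every ball $B_r$ there is a subspace $\cv'\subset\cv$ of codimension at most $C\ell^{m+2}(rt)^m$ such that
\[
\|\va\|_{L^2(B_r)}\leq C\,2^{-\ell}\|\va\|_2\qquad\text{for all }\va\in\cv'.
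\]
\end{Lem}

\begin{proof}
Choose cutoff functions $0\leq\eta_0,\dots,\eta_\ell\leq1$ supported in $B_{2r}$, with $|\nabla\eta_j|\leq C\ell/r$, such that $\eta_0=1$ on $B_r$ and $\eta_{j+1}=1$ on the support of $\eta_j$.

Let $0<s\leq r$. In normal coordinates and a local frame, cover $B_{2r}$ by a grid of at most $C(r/s)^m$ cubes of side $s$. Let $\mathcal W$ be the space of spinors in $H_0^1(B_{2r})$ that have mean zero on each cube. By the Poincar\'e inequality and the elliptic estimate for $\cd$,
\[
\|\phi\|_2\leq Cs\|\phi\|_{H^1}\leq Cs\big(\|\cd\phi\|_2+\|\phi\|_2\big)\qquad\text{for }\phi\in\mathcal W .
\]
The space $\cv$ lies in $H^1$ and is invariant under $A$. Define
\[
\cv'=\{\va\in\cv:\ \eta_jA^i\va\in\mathcal W\text{ for }0\leq i,j\leq\ell\}.
\]
Its codimension in $\cv$ is at most $C\ell^2(r/s)^m$. For $\va\in\cv'$ and $i\leq j<\ell$, the identity $\cd A^i\va=fA^{i+1}\va$ gives
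\[
\|\eta_jA^i\va\|_2\leq Cs\Big(\|\eta_{j+1}A^{i+1}\va\|_2+\frac\ell r\|\eta_{j+1}A^i\va\|_2\Big).
\]
So the numbers $\alpha_j=\max_{0\leq i\leq j}(Kt)^{-i}\|\eta_jA^i\va\|_2$ satisfy
\[
\alpha_j\leq C_2\,s\,(t+\ell/r)\,\alpha_{j+1}
\]
for some $C_2\geq1$. Also $\alpha_\ell\leq\sqrt{b/a}\,\|\va\|_2$, by the spectral theorem for the norm $\|\cdot\|_f$. Choose $s=(2C_2(t+\ell/r))^{-1}$, which is at most $r$. Then
\[
\|\va\|_{L^2(B_r)}\leq\alpha_0\leq2^{-\ell}\sqrt{b/a}\,\|\va\|_2.
\]
The codimension is at most $C\ell^2(rt+\ell)^m\leq C\ell^{m+2}(rt)^m$, since $rt\geq1$.
\end{proof}

\end{document}
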